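\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\plan}{\mathrm{PLAN}}

\title{Online Network Design\\ with Arbitrary Dependencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Online Steiner Tree and Facility Location have constant-competitive algorithms when the requests are independent, and (nearly) logarithmic lower bounds when they may be arbitrarily correlated. Gao, Gergatsouli, Patton, and Singla recently connected the two regimes for Markov Random Fields (MRFs) of weighted degree $\Delta$, obtaining ratio $O(\Delta)$. Their model requires all conditional probabilities to stay close to the marginals, which many natural distributions violate.

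\smallskip
We remove the assumption on the distribution. For any joint distribution, let $\kappa$ be the factor by which the expected offline optimum grows when the requests are redrawn independently from their marginals. We give polynomial-time $O(\log(2+\kappa))$-competitive algorithms for Steiner Tree, Facility Location, and single-sink Rent-or-Buy, and we show that this dependence on $\kappa$ is optimal. The algorithms see one independent sample from each marginal and know nothing about the correlations. They recover the MRF bound, and they achieve ratio $O(1)$ for pairwise independent requests, $O(\log\delta)$ for dependency graphs of degree $\delta$, and $O(\log\tau)$ for Markov chains with mixing time $\tau$.

\smallskip
These results follow from a worst-case theorem: a fixed plan that is within a factor $K$ of optimal on a request sequence can be turned into an online algorithm that is within $O(\log K)$ on that sequence. The main tool is a way to halve the cost of a plan so that no competing solution comes much closer to a large part of it.
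\end{abstract}

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

In online network design, requests arrive one at a time, and each must be served immediately by purchases that cannot be undone. The two standard examples are Steiner Tree, where requests must be connected to a root, and Facility Location, where they must be assigned to open facilities. On worst-case sequences of $n$ requests, the optimal competitive ratios are $\Theta(\log n)$ and $\Theta(\log n/\log\log n)$ \cite{IW91,Mey01,Fot08}. When the requests are drawn independently from known distributions, both ratios drop to a constant \cite{GGLS08,GKL24}.

Demand is seldom independent, however, and by Yao's principle a known correlated distribution can be as hard as the worst case. One would therefore like to know how the competitive ratio degrades as correlation grows.

\paragraph{Markov Random Fields and their limits.}
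Gao, Gergatsouli, Patton, and Singla \cite{GGPS25} gave an answer for Markov Random Fields (MRFs). In an MRF of weighted degree $\Delta$, conditioning on the other requests changes the law of a request by a factor of at most $e^{4\Delta}$. They obtained $O(\Delta)$-competitive algorithms for both problems, with nearly matching lower bounds.

The parameter $\Delta$ is finite only if every combination of individually possible requests can occur. It is already infinite when two random requests always coincide. It is also infinite for the usual constructions of pairwise independent variables, and for a random walk on a sparse expander. Their reduction depends on this restriction, because it uses the fact that an MRF sample contains a sparse independent sample. This leads to the following question.
\begin{quote}
Is there a measure of correlation, defined for every distribution, that controls the competitive ratio? Can one algorithm attain the bound without knowing the correlations?
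\end{quote}
We answer both parts positively for Steiner Tree, Facility Location, and Rent-or-Buy. The measure is an offline quantity, and the online ratio is its logarithm.

\subsection{Our Results and High-Level Techniques}

\paragraph{Arbitrary correlations.}
Let $\cD$ be any distribution over request sequences, and let $\cD^\times$ be the product of its marginals. The \emph{decorrelation gap} of $\cD$ is
\[
\kappa=\frac{\E_{S\sim\cD^\times}[\opt(S)]}{\E_{V\sim\cD}[\opt(V)]}.
\]
It equals $1$ for independent requests and never exceeds $n$.

\begin{theorem}[Informal Theorems \ref{thm:main} and \ref{thm:lower}]\label{thm:intro}
Steiner Tree, Facility Location, and single-sink Rent-or-Buy have polynomial-time algorithms that receive one independent sample from each marginal and are $O(\log(2+\kappa))$-competitive for every distribution. For each problem, ratio $\Omega(\log\kappa)$ is necessary in general, even if the joint distribution is known.
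\end{theorem}

The two ends of this range give the constant ratio for independent inputs and the $O(\log n)$ ratio for worst-case inputs. In between, we show that $\kappa$ can be bounded using only the joint laws of \emph{pairs} of requests. This turns several separate models of dependence into special cases.

\begin{corollary}[Informal Corollary \ref{cor:models}]
For all three problems, the same algorithms have competitive ratio
\begin{itemize}
\item $O(1+\Delta)$ for MRFs of weighted degree $\Delta$;
\item $O(1)$ for pairwise independent requests;
\item $O(\log(2+\delta))$ if each request is pairwise independent of all but $\delta$ others, however strong the remaining dependencies are;
\item $O(\log(2+\tau))$ if the requests are generated by a Markov chain with mixing time $\tau$.
\end{itemize}
For Steiner Tree, all four bounds are tight.
\end{corollary}

The first item was known for Steiner Tree and Facility Location \cite{GGPS25,HKLNP26}. To our knowledge the other three are new.

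\paragraph{Boosting a plan.}
The algorithms of \cite{GGLS08,AFGS22,GGPS25} begin by buying a solution for their sample. We cannot do this, since a solution for our sample costs about $\kappa$ times the optimum. We treat it instead as a \emph{plan}: a proposal to buy a fixed solution and then attach each request to it separately. Theorem \ref{thm:intro} follows from a statement with no distribution in it.

\begin{theorem}[Informal Theorem \ref{thm:boost}]
For Steiner Tree and Facility Location, there is an online algorithm that takes any plan as advice and has the following guarantee. On every sequence on which the plan costs at most $K\cdot\opt$, where $K\ge2$, the algorithm pays $O(\log K)\cdot\opt$.
\end{theorem}

Both kinds of error enter only through the logarithm: the parts of the plan that turn out to be useless, and the distances from the requests to the plan.

To prove this, we compute plans $F_0,F_1,\dots$, starting from the given one, each at most half as costly as the one before. Think of the cost of $F_k$ as a population living on $F_k$ whose members want a solution to pass nearby. We choose $F_{k+1}$ to be \emph{stable}: for every solution $T$, the population that is much closer to $T$ than to $F_{k+1}$ has size $O(\mathrm{cost}(T))$. For trees, we construct such a plan by letting each member enlarge its radius of tolerance until it can afford its share of a moat packing.

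Online, we serve each request greedily. We then spend a comparable amount on a piece of the last plan $F_k$ that still passes close to the request. If $F_{k+1}$ is far away, the purchased piece is much closer to the optimum than to $F_{k+1}$, and stability bounds the total cost of such pieces. Otherwise, the cost of the request is comparable to its distance from the fixed set $F_{k+1}$, and a packing argument applies. Each index $k$ thus contributes $O(\opt)$, and after $\log K$ halvings the plans are cheaper than the optimum.

\paragraph{Scope.}
The theorem does not hold for every online problem. In Section \ref{sec:lower} we show that Steiner Forest can have ratio $\Omega(\kappa)$, and that selling a single item can have ratio $\Omega(n)$ with $\kappa\le2$. We do not settle whether Steiner Forest has ratio $O(\Delta)$ under MRFs.

\subsection{Further Related Work}

\paragraph{Samples and correlation models.}
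MRFs were brought to prophet inequalities by Cai and Oikonomou \cite{CO21}, and Livanos, Patton, and Singla \cite{LPS24} found the tight single-item bound. The minimization results of \cite{GGPS25} go through the $p$-sample model, in which a random $p$-fraction of the input is shown in advance \cite{AFGS22,GKL24}. Hebbar, Kumar, Levin, Naor, and Panigrahi \cite{HKLNP26} recently gave tight $p$-sample bounds for Set Cover and Facility Location, derived MRF guarantees from them, and allowed a bounded number of corrupted samples. Pairwise independence has been studied for maximization problems \cite{CGLW21}. The correlation gap of Agrawal, Ding, Saberi, and Ye \cite{ADSY12} compares the same two expectations as $\kappa$, but in the opposite direction: it measures how much correlation can \emph{increase} an expected cost.

\paragraph{Algorithms with predictions.}
For Steiner Tree, Xu and Moseley \cite{XM22} obtain a ratio logarithmic in the number of mispredicted terminals. The idea of buying a piece of a predicted tree near each request appears in their work. Azar, Panigrahi, and Touitou \cite{APT22} pay the logarithm of the number of outliers times $\opt$, plus a term linear in the distance between matched predictions and requests; see also \cite{BLM22}. For Facility Location, Almanza et al.\ \cite{ACLPR21} lose the logarithm of the number of suggested facilities, and Fotakis et al.\ \cite{FGGPT21} obtain logarithmic dependence on the error when each request arrives with a predicted facility. Our bound depends only on the total cost of a plan fixed in advance. This is what the application needs, since that cost is a function of the marginals in expectation.

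\paragraph{Stability and cost sharing.}
Our notion of stability is that of proportionally fair clustering \cite{CFLM19} and approximately stable committees \cite{JMW20}. The halving step for facilities is essentially the greedy procedure of \cite{MP03,CFLM19}. The halving step for trees draws on moat packings \cite{GW95} and on cross-monotone sharing of their cost \cite{JV01}.

\section{Preliminaries on Correlated Arrivals}\label{sec:prelim}

All problems live in a finite metric space $(X,d)$. We write $B(x,\rho)$ for the closed ball and put $d(x,\varnothing)=\infty$. A request is a point of $X$ or a null request $\bot$, which is ignored and costs nothing. Logarithms are in base $2$.
\begin{itemize}
\item \emph{Steiner Tree.} There is a root $o\in X$. Each request must be connected to $o$ on arrival, and buying the edge $xy$ costs $d(x,y)$. By a \emph{tree} we always mean one that contains $o$. We write $c(T)$ for its length and $d(x,T)$ for the distance to its vertex set.
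\item \emph{Facility Location.} There is a nonempty set $Y\subseteq X$ of facilities with arbitrary opening costs $f_y>0$. Each request is assigned on arrival to an open facility and pays the distance to it.
\item \emph{Rent-or-Buy.} This is Steiner Tree, except that an edge $xy$ can be bought for $M\cdot d(x,y)$ or rented to one request for $d(x,y)$. Here $M\ge1$.
\end{itemize}

\begin{definition}[Marginal-sample model]
The requests $V=(v_1,\dots,v_n)$ are drawn from an unknown distribution $\cD$ with $\E[\opt(V)]>0$. The algorithm first receives $S\sim\cD^\times$, independent of $V$. The requests then arrive in an order that may depend on $V$. The algorithm is \emph{$\alpha$-competitive} if $\E[\alg]\le\alpha\,\E[\opt(V)]$. The \emph{decorrelation gap} is $\kappa=\E[\opt(S)]/\E[\opt(V)]$.
\end{definition}

The sample $S$ can be generated from the marginals, or from $n$ independent samples of $\cD$. Since $\opt$ is monotone and subadditive, $\E[\opt(S)]\le\sum_i\E[\opt(v_i)]\le n\,\E[\opt(V)]$, so $\kappa\le n$.

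A \emph{$\Delta$-MRF} is a distribution on a product set with $\Pr[V=u]\propto\exp(\sum_i\psi_i(u_i)+\sum_e\psi_e(u_e))$, where $e$ ranges over the edges of a hypergraph on $[n]$ and $|\sum_{e\ni i}\psi_e(u_e)|\le\Delta$ for all $i$ and $u$. We need only the following property.

\begin{fact}[\cite{CO21}; Fact 2.3 of \cite{GGPS25}]\label{fact:mrf}
In a $\Delta$-MRF, conditioning on an event determined by the requests other than $v_i$ changes each probability $\Pr[v_i=x]$ by a factor in $[e^{-4\Delta},e^{4\Delta}]$.
\end{fact}

To bound the length of a tree from below, we embed $X$ isometrically in $\ell_\infty^{|X|}$ and draw edges as segments. Lengths inside disjoint regions then add up, and we have the following.

\begin{fact}\label{fact:length}
Let $g$ be $1$-Lipschitz on this space. A tree that has a vertex with $g\le a$ and a vertex with $g\ge b$ has length at least $b-a$ inside the region $\{a<g<b\}$.
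\end{fact}

\section{Network Design with Arbitrary Correlations}

We define plans in Section \ref{sec:model} and derive the main theorem from two ingredients in Section \ref{sec:overview}. Sections \ref{sec:halve}--\ref{sec:sample} prove those ingredients.

\subsection{Model: Plans}\label{sec:model}

\begin{definition}[Plan]
A plan $F$ has a cost $c(F)$, weights $\nu_F$ on its points that sum to $c(F)$, and a service cost $D_F(u)$ for each $u\in X$.
\begin{itemize}
\item For Steiner Tree, $F$ is a tree and $D_F(u)=d(u,F)$. The weight of a non-root vertex is the length of the edge to its parent.
\item For Facility Location, $F\subseteq Y$, the weight of $z\in F$ is $f_z$, and
\[
D_F(u)=\min\Big\{d(u,F),\ \min_{y\in Y}\big(d(u,y)+f_y\big)\Big\}.
\]
\end{itemize}
The \emph{trivial} plan is $\{o\}$ or $\varnothing$, respectively. For a sequence $R=(u_1,u_2,\dots)$, we put
\[
\plan(F,R)=c(F)+\sum_t D_F(u_t).
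\]
\end{definition}

The function $D_F$ is $1$-Lipschitz, and it can only decrease when points are added to $F$. Also, $\opt(R)\le\plan(F,R)$.

\subsection{Main Result and Proof Overview}\label{sec:overview}

\begin{theorem}\label{thm:main}
Each of Steiner Tree, Facility Location, and Rent-or-Buy has a polynomial-time algorithm in the marginal-sample model that is $O(\log(2+\kappa))$-competitive for every distribution $\cD$.
\end{theorem}

The first ingredient boosts a plan. The parameter $\lambda$ appears only in the analysis.

\begin{theorem}\label{thm:boost}
For Steiner Tree and Facility Location, there is a polynomial-time online algorithm such that, for every plan $F$ given in advance, every sequence $R$, and every $\lambda\ge2$,
\[
\E[\alg(R)]\le O\Big(\opt(R)\log\lambda+\frac{\plan(F,R)}{\lambda}\Big).
\]
For Steiner Tree, the algorithm is deterministic.
\end{theorem}

The second ingredient builds a plan from a sample.

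\begin{lemma}\label{lem:sample}
Let $S=(s_1,\dots,s_n)$ be independent of $V$. Suppose that $\Pr[s_i=x\mid s_{-i}]\ge p\Pr[v_i=x]$ for all $i$, all $x\in X$, and all possible $s_{-i}$, where $0<p\le1$. For Steiner Tree and Facility Location, one can compute from $S$ in polynomial time a plan $F$ with $\E[\plan(F,V)]\le O(1/p)\cdot\E[\opt(S)]$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For Steiner Tree and Facility Location, apply Lemma \ref{lem:sample} with $p=1$ and give the plan to Theorem \ref{thm:boost}. For every $\lambda\ge2$, this yields
\begin{equation}\label{eq:main}
\E[\alg]\le O\big(\E[\opt(V)]\log\lambda+\E[\opt(S)]/\lambda\big).
\end{equation}
Now take $\lambda=2+\kappa$.

For Rent-or-Buy we use random marking, as in \cite{AAB04}. Mark each entry of $V$ and of $S$ independently with probability $1/M$, and replace the unmarked entries by $\bot$ to obtain $V'$ and $S'$. Then $S'$ is a marginal sample for $V'$. Run the Steiner Tree algorithm on $V'$ and buy its edges. Each unmarked request rents an edge to the nearest vertex of the bought graph.

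If a request is at distance $r$ from that graph, its expected rent is at most $r$, while the expected cost of the purchases it causes is at least $\frac1M\cdot Mr$. Hence the total expected rent is at most the total expected purchase cost. Writing $\opt_{\rm ST}$ for the Steiner Tree optimum, \eqref{eq:main} gives
\begin{equation}\label{eq:rob}
\E[\alg]\le O(M)\cdot\big(\E[\opt_{\rm ST}(V')]\log\lambda+\E[\opt_{\rm ST}(S')]/\lambda\big).
\end{equation}
In an optimal Rent-or-Buy solution, the bought edges and the edges rented by marked requests connect all marked requests to $o$. Their expected length is at most $\opt/M$. Thus $M\,\E[\opt_{\rm ST}(V')]\le\E[\opt(V)]$, and likewise for $S$. So \eqref{eq:main} holds for Rent-or-Buy as well.
\end{proof}

If $\cD$ is a $\Delta$-MRF and $S$ is instead a single \emph{joint} sample, Lemma \ref{lem:sample} applies with $p=e^{-4\Delta}$ by Fact \ref{fact:mrf}. Taking $\lambda=2e^{4\Delta}$ recovers the single-sample guarantee of \cite{GGPS25}.

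Theorem \ref{thm:boost} rests on the following lemma, which we prove first.

\begin{lemma}[Stable halving]\label{lem:halve}
For Steiner Tree and Facility Location, given a plan $F$, one can compute in polynomial time a plan $F'$ such that $c(F')\le c(F)/2$ and, for every plan $T$,
\[
\nu_F\big(\{z\in F: d(z,T)<d(z,F')/16\}\big)\le240\,c(T).
\]
\end{lemma}

\subsection{Halving a Plan}\label{sec:halve}

Throughout this subsection, $\nu=\nu_F$.

\subsubsection{Facility Location}

\begin{proof}[Proof of Lemma \ref{lem:halve} for Facility Location]
For $y\in Y$, let $\rho_y$ be the smallest radius with $\nu(B(y,\rho_y))\ge2f_y$, or $\infty$ if there is none. Scan the facilities of finite radius in nondecreasing order of radius. Add $y$ to $F'$ if its distance to all previously added facilities exceeds $2\rho_y$. The balls $B(y,\rho_y)$ for $y\in F'$ are disjoint, so $c(F')\le c(F)/2$. Moreover, $d(y,F')\le2\rho_y$ for every $y\in Y$.

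Fix $y\in T$, and consider the points $z\in F$ with $d(z,y)<d(z,F')/3$. If $\rho_y<\infty$, they satisfy $3d(z,y)<d(z,y)+2\rho_y$, that is, $d(z,y)<\rho_y$. So their weight is less than $2f_y$. If $\rho_y=\infty$, then all of $F$ has weight less than $2f_y$. Summing over $y\in T$ bounds the weight in the lemma by $2c(T)$.
\end{proof}

\subsubsection{Moats and Skeletons}

Fix $\theta_0>0$ smaller than half the least positive distance in $X$. We call $\theta_0,2\theta_0,4\theta_0,\dots$ the \emph{scales}. Suppose each point $z$ of a set $Z\subseteq X\setminus\{o\}$ has been assigned a scale $\rho_z$, its \emph{radius}.

For a scale $\theta$, let $A_\theta=\{o\}\cup\{z\in Z:\rho_z\le\theta\}$, and join two points of $A_\theta$ if their distance is at most $4\theta$. A \emph{moat of scale $\theta$} is a component of this graph that does not contain $o$. Moats of different scales are regarded as different. Let $\Lambda$ be the sum of the scales of all moats.

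Next, scan $Z$ in nondecreasing order of radius. Make $z$ a \emph{center} if its distance to $o$ and to all earlier centers exceeds $2\rho_z$. Let $W$ be the set of centers. The balls $B(w,\rho_w)$ for $w\in W$ are disjoint and avoid $o$. The \emph{skeleton} is a minimum spanning tree on $W\cup\{o\}$.

\begin{lemma}\label{lem:moat}
\leavevmode
\begin{enumerate}
\item[(a)] The skeleton has a vertex within $2\rho_z$ of each $z\in Z$, and its length is at most $8\Lambda+8\sum_{w\in W}\rho_w$.
\item[(b)] For every tree $T$, the scales of those moats $C$ that satisfy $d(C,T)\le\mathrm{scale}(C)$ sum to at most $c(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the scan, each $z\in Z$ has a representative in $W\cup\{o\}$ within distance $2\rho_z$. Let the centers and $o$ represent themselves. Join the points of $W\cup\{o\}$ at distance at most $\ell$, and let $N(\ell)$ count the components that miss $o$. By Kruskal's algorithm, the skeleton has length $\int_0^\infty N(\ell)\,d\ell$.

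Adjacent points of $A_\theta$ have representatives at distance at most $8\theta$. Hence, for $\ell\in[8\theta,16\theta)$, the number $N(\ell)$ is at most the number of moats of scale $\theta$ plus $|\{w\in W:\rho_w>\theta\}|$. For $\ell<8\theta_0$, we use $N(\ell)\le|W|$. The moats contribute $8\Lambda$ to the integral, and each center contributes $8\theta_0+\sum_{\theta<\rho_w}8\theta=8\rho_w$.

(b) To a moat $C$ of scale $\theta$, associate the shell $\{x:\theta<d(x,C)<2\theta\}$. Since $d(o,C)>4\theta$, Fact \ref{fact:length} shows that $T$ has length at least $\theta$ in this shell whenever $d(C,T)\le\theta$. It remains to check that the shells are disjoint.

The rest of $A_\theta$ is farther than $4\theta$ from $C$. So shells of the same scale are disjoint, and every $x$ in a shell of scale $\theta$ has $\theta<d(x,A_\theta)<2\theta$. For a larger scale $\theta'$, we get $d(x,A_{\theta'})\le d(x,A_\theta)<\theta'$, so $x$ lies in no shell of scale $\theta'$.
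\end{proof}

\subsubsection{Steiner Tree}

\begin{proof}[Proof of Lemma \ref{lem:halve} for Steiner Tree]
Let $Z$ be the set of non-root vertices of $F$, and start with all radii equal to $\theta_0$. A moat $C$ of scale $\theta$ charges each of its points $\theta/\nu(C)$. Let $\pi(z)$ be the total charge on $z$, so that $\sum_z\nu(z)\pi(z)=\Lambda$. A point $z$ with $\rho_z<d(z,o)$ is called
\begin{itemize}
\item \emph{light} if $\nu(A_{\rho_z}\cap B(z,\rho_z))<48\rho_z$, and
\item \emph{overcharged} if it is not light and $\pi(z)>1/24$.
\end{itemize}
While some point is light or overcharged, double the radius of one such point. A radius is doubled only while it is below $d(z,o)$, so this takes polynomial time. Let $F'$ be the final skeleton.

Doubling only removes points from the sets $A_\theta$, so components only shrink or split. Therefore the charge on $z$ at scale $\theta$ never decreases for as long as $z\in A_\theta$.

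\paragraph{Bounding the cost.}
A point with $\rho_z\ge d(z,o)$ lies in no moat. So at the end $\pi(z)\le1/24$ for all $z$, and $\Lambda\le c(F)/24$. Each center has $\rho_w<d(w,o)$ and is not light. The balls of the centers are disjoint, so $\sum_{w\in W}\rho_w\le c(F)/48$. By Lemma \ref{lem:moat}(a),
\[
c(F')\le\Big(\frac{8}{24}+\frac{8}{48}\Big)c(F)=\frac{c(F)}2.
\]

\paragraph{Proving stability.}
From now on $\rho_z$ denotes the final radius. Fix a tree $T$, and let $L=\{z\in Z:d(z,T)<d(z,F')/16\}$. Every $z\in L$ has $d(z,T)<\rho_z/8$. Its radius was doubled at least once, since otherwise $d(z,F')\le2\theta_0$ would force $d(z,F')=0$. Split $L$ into $L_{\rm over}$ and $L_{\rm light}$ according to the reason for the last doubling.

Consider $z\in L_{\rm over}$ just before its last doubling, and put $\theta=\rho_z/2$. The point was not light, and its component at scale $\theta$ contained $A_\theta\cap B(z,\theta)$. So its charge at scale $\theta$ was at most $1/48$. Its charges at larger scales therefore summed to more than $1/48$, and they have not decreased since. Thus $\pi(z)>1/48$ at the end. Every final moat containing $z$ has scale at least $\rho_z>d(z,T)$. By Lemma \ref{lem:moat}(b),
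\[
\nu(L_{\rm over})\le48\sum_{z\in L_{\rm over}}\nu(z)\pi(z)\le48\,c(T).
\]

Now order $L_{\rm light}$ by nonincreasing radius, breaking ties in favor of the point whose last doubling came first. Repeatedly pick the first remaining point $z$, and delete all remaining points in $B(z,\rho_z/2)$. Just before the last doubling of $z$, every point deleted in this step had radius at most $\rho_z/2$, by our choice of order. Since $z$ was light at that moment, these points have total weight less than $24\rho_z$.

The open balls of radius $\rho_z/4$ around the picked points are disjoint. Each picked point has $d(z,T)<\rho_z/8$ and $d(z,o)>\rho_z/2$, so $T$ has length at least $\rho_z/8$ in its ball. Hence $\nu(L_{\rm light})\le24\cdot8\,c(T)=192\,c(T)$. Adding the two bounds gives $\nu(L)\le240\,c(T)$.
\end{proof}

\subsection{Boosting a Plan}\label{sec:boost}

Let $F_0=F$, and obtain $F_{k+1}$ from $F_k$ by Lemma \ref{lem:halve}. Then $c(F_k)\le2^{-k}c(F)$, so the plans are trivial after polynomially many steps.

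Both algorithms maintain a solution $H$, which is initially trivial. It is a connected graph containing $o$, or a set of open facilities, and $D_H$ is defined as for plans. The \emph{price} of the request $u_t$ is the value $r_t=D_H(u_t)$ on its arrival. Requests of price zero are served for free, and we ignore them. The \emph{level} of $u_t$ is the largest $k$ with $d(u_t,F_k)\le r_t/4$, or $-1$ if there is no such $k$. It is finite because the trivial plan is at distance at least $r_t$ from $u_t$.

\begin{lemma}\label{lem:props}
For each of the two problems, there is a polynomial-time online algorithm with the following properties on every sequence $R$, where $\opt=\opt(R)$.
\begin{enumerate}
\item[(P1)] $\E[\alg]\le2\,\E[\sum_t r_t]$.
\item[(P2)] For every fixed $1$-Lipschitz $g:X\to[0,\infty)$ and every $a\ge1/4$, the requests with $ar_t\le g(u_t)\le2ar_t$ have expected total price at most $8\,\opt$.
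\item[(P3)] The requests of level $k\ge0$ have expected total price at most $4\,c(F_k)$.
\item[(P4)] The requests of level $k\ge0$ with $d(u_t,F_{k+1})>16r_t$ have expected total price at most $960\,\opt$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:boost}]
By (P1), it suffices to bound the expected total price. Put $m=\lceil\log\lambda\rceil$.

A request of level $k\ge0$ has $d(u_t,F_{k+1})>r_t/4$. Those with $d(u_t,F_{k+1})\le16r_t$ are covered by six applications of (P2), with $g=d(\cdot,F_{k+1})$ and $a=\frac14,\frac12,\dots,8$. (There are none if $F_{k+1}$ is empty.) The others are covered by (P4). So each level $k\ge0$ contributes at most $1008\,\opt$. We use this bound for $0\le k<m$. By (P3), the levels $k\ge m$ together contribute at most $8\,c(F)/\lambda$.

A request of level $-1$ has $d(u_t,F)>r_t/4$, and hence $D_F(u_t)>r_t/4$. For Facility Location, this uses $\min_y(d(u_t,y)+f_y)\ge r_t$. Those with $D_F(u_t)\le\lambda r_t$ are covered by $m+2$ applications of (P2) with $g=D_F$. The others have total price at most $\sum_t D_F(u_t)/\lambda$. Altogether, the expected total price is $O(m)\cdot\opt+8\,\plan(F,R)/\lambda$.
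\end{proof}

\subsubsection{Steiner Tree}

On a request $u_t$ of price $r_t$ and level $k$, the algorithm does the following.
\begin{enumerate}
\item It buys an edge from $u_t$ to the nearest vertex of $H$.
\item If $k\ge0$, let $z_0$ be the vertex of $F_k$ nearest to $u_t$, and let $z_0,z_1,\dots$ be the path from $z_0$ to $o$ in $F_k$. The algorithm buys the edge $u_tz_0$ and the longest prefix $z_0,\dots,z_q$ of this path that has length at most $r_t/4$.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:props} for Steiner Tree]
The request costs at most $3r_t/2$, which gives (P1). Let $T^*$ be an optimal tree.

For (P2), take two requests $u_s,u_t$ that satisfy its condition, with $s<t$. Suppose that $d(u_s,u_t)<(r_s+r_t)/8$. Since $r_t\le d(u_s,u_t)$, we get $r_t<r_s/7$ and $d(u_s,u_t)<r_s/7$. Then
\[
ar_s\le g(u_s)\le g(u_t)+d(u_s,u_t)<(2a+1)r_s/7,
\]
so $a<1/5$, a contradiction. Hence the open balls of radius $r_t/8$ around these requests are disjoint. Their centers lie on $T^*$ and they avoid $o$, so Fact \ref{fact:length} gives (P2).

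For a request of level $k\ge0$, let $Q_t=\{z_0,\dots,z_q\}$. This set lies in $B(u_t,r_t/2)$, so it was disjoint from $H$ when $u_t$ arrived, and it is contained in $H$ afterwards. Thus the sets $Q_t$ are pairwise disjoint and avoid $o$. The weight $\nu_{F_k}(Q_t)$ is the length of the path $z_0,\dots,z_{q+1}$, which exceeds $r_t/4$ by the choice of $q$. This gives (P3).

Finally, if $d(u_t,F_{k+1})>16r_t$, then every $z\in Q_t$ satisfies $d(z,T^*)\le r_t/2$ and $d(z,F_{k+1})>15r_t$. By Lemma \ref{lem:halve} with $T=T^*$, these sets $Q_t$ have total weight at most $240\,\opt$. This gives (P4).
\end{proof}

\subsubsection{Facility Location}

Consider a request $u_t$ of price $r_t$ and level $k$. By the definition of the price, every facility $y\in B(u_t,r_t/4)$ is closed when $u_t$ arrives and has $f_y\ge3r_t/4$. To \emph{try} such a facility means to toss a fresh coin that succeeds with probability $r_t/(2f_y)$, and to open $y$ on success. Such trials go back to Meyerson \cite{Mey01}. The algorithm does the following.
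\begin{enumerate}
\item It serves $u_t$ at cost $r_t$, opening a facility if the minimum defining $D_H(u_t)$ requires it.
\item It tries the cheapest facility in $B(u_t,r_t/4)$, if there is one.
\item If $k\ge0$, it tries the facility of $F_k$ nearest to $u_t$.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:props} for Facility Location]
Each trial has expected cost at most $r_t/2$, which gives (P1). We will use the following observation twice. If a family of trials is selected before their coins are tossed, and at most one of them can succeed, then the expected sum of their success probabilities is at most $1$.

An open facility is never tried by a later request. So the requests that try a given $z$ in step 3 have expected total price at most $2f_z$. Summing over $z\in F_k$ gives (P3).

Fix an optimal solution with facility set $T^*$. Call $u_t$ \emph{inner} if it is within $r_t/8$ of the facility that serves it in this solution. The other requests have total price at most $8$ times the optimal connection cost. It therefore suffices to bound the inner requests by $8\,c(T^*)$ in (P2), and by $960\,c(T^*)$ in (P4).

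For an inner request as in (P4), the facility $z$ tried in step 3 has $d(z,T^*)\le3r_t/8$ and $d(z,F_{k+1})>15r_t$. By Lemma \ref{lem:halve}, all such $z\in F_k$ have total opening cost at most $240\,c(T^*)$. So these requests have expected total price at most $480\,c(T^*)$.

For (P2), fix $y\in T^*$, and let $h_t$ be the value of $D_H(y)$ when $u_t$ arrives. This sequence is nonincreasing. An inner request served by $y$ has $|h_t-r_t|\le r_t/8$. Since $y\in B(u_t,r_t/4)$, its trial in step 2 succeeds with probability at least $r_t/(2f_y)$. A success opens a facility within $3r_t/8<h_t/2$ of $y$. Hence, for any fixed $b>0$, at most one inner request of $y$ with $h_t\in(b,2b]$ succeeds in step 2. These requests therefore have expected total price at most $2f_y$.

If an inner request of $y$ satisfies $ar_t\le g(u_t)\le2ar_t$, then $ar_t/2\le g(y)\le5ar_t/2$, because $a\ge1/4$. It follows that
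\[
0.35\,g(y)/a\ \le\ h_t\ \le\ 2.25\,g(y)/a .
\]
Three intervals of the form $(b,2b]$ cover this range. So these requests have expected total price at most $6f_y$, and summing over $y\in T^*$ gives (P2).
\end{proof}

\subsection{From a Sample to a Plan}\label{sec:sample}

The next proof adapts arguments from \cite{GGLS08,GKL24}. It uses Meyerson's theorem \cite{Mey01}: there is a polynomial-time online algorithm for metric Facility Location with arbitrary opening costs whose expected cost is $O(\opt)$ when the requests arrive in uniformly random order.

\begin{proof}[Proof of Lemma \ref{lem:sample}]
We construct $F$ together with auxiliary plans $F^{(i)}$ whose points all belong to $F$. Each $F^{(i)}$ depends only on $s_{-i}$ and on independent coins, and
\[
\E[c(F)]+\sum_i\E[D_{F^{(i)}}(s_i)]\le O(\E[\opt(S)]).
\]
This suffices, because the hypothesis gives $\E[D_F(v_i)]\le\E[D_{F^{(i)}}(v_i)]\le\frac1p\E[D_{F^{(i)}}(s_i)]$.

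For Steiner Tree, let $F$ and $F^{(i)}$ be minimum spanning trees on $S\cup\{o\}$ and $s_{-i}\cup\{o\}$. Then $c(F)\le2\,\opt(S)$. The distance $d(s_i,F^{(i)})$ is zero if $s_i$ is the root or a repeated point, and otherwise it is at most $\nu_F(s_i)$. So these distances sum to at most $c(F)$.

For Facility Location, shuffle the indices and run Meyerson's algorithm on $S$. Let $F$ be the final set of open facilities, and let $F^{(i)}$ be the set open just before index $i$ is processed. The run pays $c(F)$ in opening costs, and it pays at least $D_{F^{(i)}}(s_i)$ when it processes $s_i$.
\end{proof}

\section{Bounding the Gap for Structured Dependencies}\label{sec:gap}

We now bound $\kappa$ using only pairs of requests. For $A\subseteq X$, let $\mu(A)=\sum_i\Pr[v_i\in A]$, and write $\mu_x=\mu(\{x\})$.

\begin{definition}[Spread]
Let $\Gamma\ge1$. The distribution $\cD$ is \emph{$\Gamma$-spread} if, for all $i$, all $x\in X$ with $\Pr[v_i=x]>0$, and all $A\subseteq X$,
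\[
\sum_{j>i}\Pr[v_j\in A\mid v_i=x]\le\Gamma\,(1+\mu(A)).
\]
\end{definition}

\begin{theorem}\label{thm:spread}
If $\cD$ is $\Gamma$-spread, then $\kappa=O(\Gamma)$ for Steiner Tree and Facility Location. All three algorithms of Theorem \ref{thm:main} are $O(\log(1+\Gamma))$-competitive.
\end{theorem}

\begin{corollary}\label{cor:models}
The algorithms of Theorem \ref{thm:main} have the following competitive ratios.
\begin{enumerate}
\item $O(\log(1+\Gamma))$ if $\Gamma\ge1$ and $\Pr[v_i=x,\,v_j=x']\le\Gamma\Pr[v_i=x]\Pr[v_j=x']$ for all $i\ne j$ and $x,x'\in X$. This gives $O(1)$ under pairwise independence and $O(1+\Delta)$ for $\Delta$-MRFs.
\item $O(\log(2+\delta))$ if each request is pairwise independent of all but at most $\delta$ other requests.
\item $O(\log(2+\tau))$ if $v_i$ is a function of the $i$-th state of a finite Markov chain with mixing time $\tau$. The chain may be time-inhomogeneous. We require that, from any two states at a common time, the laws $\tau$ steps later are within total variation distance $1/2$.
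\end{enumerate}
\end{corollary}

\begin{proof}
The first hypothesis implies that $\cD$ is $\Gamma$-spread, and a $\Delta$-MRF satisfies it with $\Gamma=e^{4\Delta}$ by Fact \ref{fact:mrf}. In the second case, the sum in the definition is at most $\delta+\mu(A)$. In the third, submultiplicativity of the contraction coefficient gives $\Pr[v_j\in A\mid v_i=x]\le\Pr[v_j\in A]+2^{-\lfloor(j-i)/\tau\rfloor}$, so the sum is at most $\mu(A)+2\tau$.
\end{proof}

To prove Theorem \ref{thm:spread}, write $\overline{\opt}=\E[\opt(V)]$. Every fixed plan $F$ satisfies
\begin{equation}\label{eq:fixed}
\E[\opt(S)]\le c(F)+\sum_x\mu_xD_F(x),
\end{equation}
so it suffices to find a plan for which the right side is $O(\Gamma)\cdot\overline{\opt}$.

For each problem, we give every point $x$ a radius $\sigma_x$ and a neighborhood $B_x$. A request $v_i=x$ is \emph{sparse} if at most $2\Gamma(1+\mu(B_x))$ requests of larger index lie in $B_x$. By Markov's inequality, this has probability at least $1/2$ given $v_i=x$. Therefore
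\begin{equation}\label{eq:sparse}
\sum_x\mu_x\sigma_x\le2\,\E\Big[\sum_{i:\,v_i\text{ sparse}}\sigma_{v_i}\Big].
\end{equation}

\subsection{Steiner Tree and Rent-or-Buy}

Let $\sigma_x$ be the smallest $\rho\ge0$ such that $B(x,\rho)$ contains $o$ or has $\mu$-mass at least $1$. This function is $1$-Lipschitz. Let $B_x$ be the open ball of radius $\sigma_x$ around $x$. It avoids $o$ and has $\mu(B_x)<1$.

\paragraph{Bounding the radii.}
A sparse request has at most $4\Gamma$ requests of larger index in its neighborhood. Color the sparse requests greedily in decreasing order of index, using at most $5\Gamma$ colors, so that $d(v_i,v_j)\ge\sigma_{v_i}$ whenever $i<j$ have the same color. For such a pair we also have $\sigma_{v_j}\le2d(v_i,v_j)$. So the open balls of radius $\sigma/3$ around the requests of one color are disjoint. By Fact \ref{fact:length}, the radii $\sigma$ of each color sum to at most $3\,\opt(V)$. Now \eqref{eq:sparse} gives $\sum_x\mu_x\sigma_x\le30\Gamma\,\overline{\opt}$.

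\paragraph{Building the plan.}
Let $Z=X\setminus\{o\}$, and let $\rho_x$ be the smallest scale that is at least $\sigma_x$. Then $\rho_x\le2\sigma_x+\theta_0$. Let $F$ be the skeleton from Lemma \ref{lem:moat}, so that $D_F(x)\le2\rho_x$.

For a center $w$, the ball $B(w,\rho_w)$ avoids $o$ and so has mass at least $1$. Every point $x$ in it has $\rho_x\ge\rho_w$. Otherwise $\rho_x\le\rho_w/2$, and the representative of $x$ would be $o$ or an earlier center within $2\rho_w$ of $w$. These balls are disjoint, so $\sum_{w\in W}\rho_w\le\sum_{x\in Z}\mu_x\rho_x$.

Next, take a moat of scale $\theta$ and a point $z$ in it. The ball $A=B(z,\theta)$ avoids $o$, and $\theta\ge\sigma_z$, so $\mu(A)\ge1$. The number $N$ of requests in $A$ satisfies
\[
\E[N^2]\le\mu(A)+2\Gamma\mu(A)(1+\mu(A))\le5\Gamma\mu(A)^2.
\]
By Cauchy--Schwarz, $\Pr[N>0]\ge1/(5\Gamma)$. When $N>0$, the optimal tree comes within $\theta$ of the moat. Hence Lemma \ref{lem:moat}(b) gives $\Lambda\le5\Gamma\,\overline{\opt}$. By Lemma \ref{lem:moat}(a) and \eqref{eq:fixed},
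\[
\E[\opt(S)]\le8\Lambda+10\sum_{x\in Z}\mu_x\rho_x\le640\Gamma\,\overline{\opt}+10n\theta_0.
\]
Letting $\theta_0\to0$ proves Theorem \ref{thm:spread} for Steiner Tree.

For Rent-or-Buy, marking divides both $\mu$ and the sum in the definition of spread by $M$. So the marked sequence $V'$ is also $\Gamma$-spread, and $\E[\opt_{\rm ST}(S')]\le640\Gamma\,\E[\opt_{\rm ST}(V')]$. Now take $\lambda=1+\Gamma$ in \eqref{eq:rob}.

\subsection{Facility Location}

Let $\phi_x(\rho)$ be the least opening cost in $B(x,\rho)$, or $\infty$ if the ball has no facility. Let $\sigma_x$ be the smallest $\rho$ with
\[
\rho\,\big(1+\mu(B(x,\rho))\big)\ge\phi_x(\rho).
\]
If $\rho$ satisfies this at $x$, then $\rho+d(x,x')$ satisfies it at $x'$. So $\sigma$ is $1$-Lipschitz, and it is positive. Let $B_x=B(x,\sigma_x/2)$.

\paragraph{Bounding the radii.}
Fix $V$ and an optimal solution. Call a sparse request $x$ \emph{close} if it is within $\sigma_x/5$ of its facility in this solution. The radii of the other sparse requests sum to at most $5$ times the connection cost.

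Among the close requests of a facility $y$, let $x$ have the smallest index. Any other one, $x'$, has $\frac45\sigma_{x'}\le\sigma_y\le\frac65\sigma_x$. Hence $\sigma_{x'}\le\frac32\sigma_x$ and $d(x,x')\le\sigma_x/2$. As $x$ is sparse, $y$ has at most $3\Gamma(1+\mu(B_x))$ close requests. Their radii sum to at most
\[
9\Gamma\cdot\tfrac{\sigma_x}{2}\,(1+\mu(B_x))<9\Gamma\,\phi_x(\sigma_x/2)\le9\Gamma f_y,
\]
by the minimality of $\sigma_x$ and because $y\in B_x$. Now \eqref{eq:sparse} gives $\sum_x\mu_x\sigma_x\le18\Gamma\,\overline{\opt}$.

\paragraph{Building the plan.}
Let $Z=\{x:D_\varnothing(x)>4\sigma_x\}$. Each $x\in Z$ has $\mu(B(x,\sigma_x))\ge1$, since otherwise $D_\varnothing(x)\le\sigma_x+\phi_x(\sigma_x)\le3\sigma_x$. Scan $Z$ in nondecreasing order of $\sigma$, and keep $w$ if its distance to all previously kept points exceeds $2\sigma_w$. Let $F$ contain the cheapest facility in $B(w,\sigma_w)$ for each kept $w$. Then $D_F(x)\le4\sigma_x$ for all $x\in X$.

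For a kept $w$, every $x\in B(w,\sigma_w)$ has $\sigma_x\ge\sigma_w/2$. Otherwise $D_\varnothing(x)>3\sigma_w>4\sigma_x$, so $x\in Z$ was scanned before $w$. Then some point kept before $w$ lies within $2\sigma_x+\sigma_w<2\sigma_w$ of $w$, a contradiction. The balls $B(w,\sigma_w)$ are disjoint, so
\[
c(F)\le\sum_w2\sigma_w\,\mu(B(w,\sigma_w))\le4\sum_x\mu_x\sigma_x.
\]
By \eqref{eq:fixed}, $\E[\opt(S)]\le144\Gamma\,\overline{\opt}$. This completes the proof of Theorem \ref{thm:spread}.

\section{Lower Bounds}\label{sec:lower}

The hard instances are the classical ones of Imase and Waxman \cite{IW91} and Fotakis \cite{Fot08}. We include the short proofs and bound the gaps.

\begin{theorem}\label{thm:lower}
For each of the three problems and every sufficiently large $K$, there is a distribution with $\kappa\le K$ on which every online algorithm has ratio $\Omega(\log K)$, even if it knows the distribution.
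\end{theorem}

\begin{proof}
\emph{Steiner Tree and Rent-or-Buy.} Let $G_0$ be a unit edge $oo'$. Obtain $G_j$ by replacing each edge of $G_{j-1}$ with two parallel \emph{sides}, each a path of two edges of length $2^{-j}$. The metric is that of $G_h$, so we may assume that the algorithm buys edges of $G_h$. Let $P_0=G_0$, and obtain the path $P_j$ from $P_{j-1}$ by choosing one side of each edge uniformly and independently. Round $0$ requests $o'$, and round $j\le h$ requests the $2^{j-1}$ new vertices of $P_j$. Then $\opt=1$ and $\kappa\le n=2^h$.

Let $1\le j<h$. After round $j$, each new vertex is connected to $o$. So the algorithm owns a path across the part of $G_h$ that replaces one of the vertex's two edges in $P_j$. This path has length at least $2^{-j}$ and runs through one side of that edge. With probability $1/2$, that side is not chosen for $P_{j+1}$. The unchosen sides, over all edges and rounds, correspond to edge-disjoint parts of $G_h$. Hence
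\[
\E[\alg]\ge\sum_{j=1}^{h-1}2^{j-1}\cdot2^{-j}\cdot\tfrac12=\frac{h-1}4.
\]
Rent-or-Buy with $M=1$ is Steiner Tree.

\smallskip
\emph{Facility Location.} Take a complete binary tree of height $h\ge2$, in which the edges between depths $i-1$ and $i$ have length $h^{-(i-1)}$. All opening costs are $1$. Choose a uniformly random root-to-leaf path $x_0,\dots,x_h$. For $i=1,\dots,h$, round $i$ places $h^{i-1}$ requests at $x_i$.

A vertex of depth $i$ is within $2h^{-i}$ of every leaf below it. Opening $x_h$ therefore shows that $1\le\opt\le3$. Opening all leaves serves any sequence in the support of $\cD^\times$ at total cost at most $2^h+2$. So $\kappa\le2^h+2$.

Let $i<h$. If no facility is open in the subtree of $x_i$ after round $i$, then that round has connection cost at least $1$. Otherwise, with probability at least $1/2$, some such facility lies outside the subtree of $x_{i+1}$. These facilities are distinct for different $i$. Hence $\E[\alg]\ge(h-1)/2$.
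\end{proof}

Any distribution on $n$ requests satisfies the hypotheses of Corollary \ref{cor:models} with $\delta=n-1$, and with $\tau=n$ if we take the state to be the history. So the first instance shows that the bounds $O(\log\delta)$ and $O(\log\tau)$ are tight for Steiner Tree. Tightness in $\Delta$ was shown in \cite{GGPS25}.

Finally, we show that the logarithmic dependence on $\kappa$ fails for two neighboring problems.

\begin{proposition}
For online Steiner Forest, there are distributions with arbitrarily large competitive ratio on which every algorithm has ratio $\Omega(\kappa)$. For selecting the largest of $n$ values online, there is a distribution with $\kappa\le2$ on which every algorithm has ratio $\Omega(n)$.
\end{proposition}

\begin{proof}
In the Steiner Tree instance above, let round $j$ instead request the endpoints of each of the $2^j$ edges of $P_j$ as a pair. After round $j$, all vertices of $P_j$ are connected to $o$. So we still have $\opt=1$ and $\E[\alg]\ge(h-1)/4$. Connecting every pair separately costs $1$ per round, for any sequence in the support of $\cD^\times$. Hence $\kappa\le h+1$.

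For selection, let $J$ be a random integer with $\Pr[J\ge i]=2^{-i}$. For $0\le i<n$, let the $i$-th value be $2^i$ if $J\ge i$, and $0$ otherwise. The values form a martingale of mean $1$, so every stopping rule earns at most $1$ in expectation. The expected maximum is $(n+1)/2$. For independent values with the same marginals, it is at most the sum of the means, which is $n$.
\end{proof}

\end{document}
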